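# Reducing Hecke operators on half-integral weight Siegel modular forms to $GL_n$, and solving the Hecke relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walling found how $n$ generators of the local Hecke algebra act on the Fourier coefficients of a Siegel modular form of degree $n$ and half-integral weight. We extend the coefficients explicitly to non-integral lattices, in such a way that all Hecke operators simultaneously become Hecke operators for $GL_n$. This gives a closed formula for every operator in terms of its Satake transform, valid also at the prime 2 on the plus space. We show that for $n\ge4$ the formula has no elementary evaluation, because it computes numbers of points on hyperelliptic curves. Finally, for odd primes and in every degree, we solve the Hecke relations for the genus averages of the coefficients of an eigenform.

## §0. Introduction

Much of the arithmetic of a Hecke eigenform is read from the relations among its Fourier coefficients. In degree 1 and weight $k+1/2$ these relations are completely understood. Shimura [13] found the action of $T(p^2)$ on the coefficients and solved the resulting recursion, expressing each $c(p^{2m}t)$, $p^2\nmid t$, through $c(t)$ and the eigenvalue.

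In degree $n$ the coefficients $c(\Lambda)$ are indexed by integral quadratic lattices of rank $n$. The action of generators of the Hecke algebra was found by Hafner and Walling [6] in integral weight, and by Walling [15, Theorem 3.3] in half-integral weight. In her formula, the multiplier of $c(\Omega)$ in the $\Lambda$th coefficient of $f|\widetilde T_j(p^2)$ is, up to an explicit factor, a number of totally isotropic subspaces. These numbers vary with the lattices, so the formula is hard to iterate, and it does not show what the coefficients of an eigenform look like. The identities of Andrianov [1] and Zhuravlev [17] evaluate the sum of the coefficients over all sublattices of a given index. Sugano [14] solved the relations in degree 2 and integral weight.

Our main result (Theorem 3.2) removes the quadratic form from all the operators at once. Let $b$ denote the normalised coefficients. We give a finite formula for an extension $\widetilde b$ of $b$ to all lattices, integral or not, such that
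$$\widetilde{Hb}=h\,\widetilde b$$
for every Hecke operator $H$. Here $h$ is the Satake transform of $H$, acting on lattices as a Hecke operator for $GL_n$. As a consequence, each matrix entry of each $H$ is a sum over one auxiliary lattice. The operator enters only through a coefficient of an explicit rational function. The quadratic form $Q$ enters only through a count of square roots of $-Q$, which is the same for all operators. Walling's theorem treats $n$ particular operators at odd primes; Theorem 3.2 treats all of them, and includes the prime 2 on the plus space.

One would like to evaluate the remaining sum by polynomials in $p$ and Legendre symbols, as can be done for the generators. We prove that this is impossible for every $n\ge4$. A single matrix entry of the double coset of type $(3,3,0,\dots,0)$ counts the points of an elliptic curve, and curves of genus $g$ occur when $n\ge4g$ (Theorem 4.1). We do not know whether curves occur for $n=3$.

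Next we solve the relations. For $n\ge2$ no finite set of individual coefficients generates the rest over the Hecke algebra, so we average over genera. For odd $p$ we give these averages as an explicit sum over the Weyl group, and we identify $4^n$ classes of $p$-adic lattices which serve as free initial data (Theorem 5.4). For $n=1$ this is Shimura's formula. We do not treat genus averages at $p=2$.

Several ideas used here come from earlier work. For $n=1$ our square-root count is the one in Zagier's Dirichlet series [16], and Lemma 2.1(a) extends the completion of character sums in [6], [15]. Running a recurrence backwards, as in Lemma 3.1, is Andrianov's method of negative powers of Frobenius elements [1]. Obtaining asymptotics by inverting a horospherical transform goes back to [2], [12]. Hyperelliptic curves were found in $p$-adic orbital integrals by Bernstein and Kazhdan (in the appendix to [10]) and by Hales [7].

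In §5 we follow the strategy of Casselman and Shalika [3] and Hironaka [8]. Straightening relations and freeness for $GL_n$ acting on symmetric matrices are due to Corato-Zanarella [4], who also treats $O(2n+1)/(O(n+1)\times O(n))$ in [5]. Lemma 5.1 and the relations (5.3), (5.4) are a version of his results, proved here in the form we need, and Proposition 5.3 is modelled on them.

## §1. Preliminaries

We first set up the local language in which we work, and restate Walling's formula in it.

Fix $n\ge1$ and a prime $p$. Let $\psi$ be the character of $\mathbb Q_p$ with kernel $\mathbb Z_p$ that agrees with $\mathrm e(x)=e^{2\pi ix}$ on $\mathbb Z[1/p]$. Let $\beta(m,s)$ be the number of $s$-dimensional subspaces of $\mathbb F_p^m$.

Let $V$ be an $n$-dimensional space over $\mathbb Q_p$ with a quadratic form $Q$, possibly degenerate. (An even integral matrix $T$ of [15] corresponds to $Q(x)=\frac12\,{}^txTx$.) A *lattice* is a $\mathbb Z_p$-lattice of rank $n$ in $V$, and $\Lambda^*\subset V^*$ is its dual. We write $\{\Lambda:\Omega\}=\mu$, with $\mu_1\ge\dots\ge\mu_n$, if $\Lambda$ has a basis $e_i$ such that the $p^{\mu_i}e_i$ form a basis of $\Omega$. For any $\mu\in\mathbb Z^n$ put
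$$|\mu|=\sum_i\mu_i,\qquad \delta(\mu)=\sum_i\Big(\frac{n+1}2-i\Big)\mu_i .$$
Fix an integer-valued function $v$ on lattices with $v(\Omega)-v(\Lambda)=|\{\Lambda:\Omega\}|$.

**Definition.** Set
$$C_\Lambda=\{r\in\tfrac12\Lambda^*:\ (Q+r^2)(\Lambda)\subseteq\mathbb Z_p\}.$$
We call $\Lambda$ *admissible* if $C_\Lambda$ is not empty; then $C_\Lambda$ is a coset of $\Lambda^*$.

For odd $p$, admissible means integral, and then $C_\Lambda=\Lambda^*$. Sublattices of admissible lattices are admissible, and $p^m\Lambda$ is admissible for large $m$. If $\Lambda$ and $\Omega$ are admissible, then $C_\Lambda$ and $C_\Omega$ both lie in the coset $C_{\Lambda\cap\Omega}$ of $\Lambda^*+\Omega^*$, so they meet.

We use matrices indexed by lattices, acting by $(Ab)(\Lambda)=\sum_\Omega A(\Lambda,\Omega)b(\Omega)$. For each of our matrices there is a $d$ such that $A(\Lambda,\Omega)=0$ unless $p^d\Omega\subseteq\Lambda$. Products of such matrices involve only finite sums.

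Let $U_\mu$ be the indicator matrix of $\{\Lambda:\Omega\}=\mu$, and let $\mathcal A=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$. The $U_\mu$ span the Hecke algebra of $GL_n$. The Satake isomorphism [11, Ch. V] identifies it with $\mathcal A^{S_n}$ by
$$U_\mu=p^{\delta(\mu)}P_\mu(x;1/p),$$
where $P_\mu$ is the Hall–Littlewood polynomial. Infinite combinations of the $U_\mu$ with $\mu_n$ bounded below become symmetric Laurent series. By [11, Ch. III, §§2, 4], the coefficient of $P_\mu$ in such a series $g$ is the coefficient of $x^\mu$ in
$$g(x)\prod_{i<j}\frac{1-x_j/x_i}{1-p^{-1}x_j/x_i}.\tag{1.1}$$
Denominators are always expanded as geometric series. We write $\mathcal W$ for the group generated by the permutations and inversions of the $x_i$.

To treat all primes together we use Jacobi forms of index 1. Such a form, of weight $k+1$, level $N$ and character $\chi'$, has an expansion
$$F(\tau,z)=\sum_{Q,r}c(\mathbb Z^n,Q)\,\mathrm e\big(\operatorname{tr}((Q+r^2)\tau)+2r(z)\big),$$
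where $r\in\frac12\mathbb Z^n$ and $Q+r^2$ is integer-valued. Suppose $4|N$ and $f\in\mathcal M_{k+1/2}(\Gamma_0^{(n)}(N),\chi)$. The product of $f$ with the Jacobi theta series is such an $F$, with $\chi'=\chi\cdot\left(\frac{-4}{\cdot}\right)^{k+1}$, and the $c$ are the coefficients of $f$ [15, Theorem 7.4]. For any $N$, these Jacobi forms correspond to the plus space of level $4N$ [9]. When $N$ is odd, this gives the plus space Hecke operators at 2.

Assume $p\nmid N$, and fix an oriented rational quadratic space with a $\mathbb Z$-lattice. The $\mathbb Z$-lattices that agree with it away from $p$ correspond to the lattices in the completion $V$. Thus $c$ gives a function on admissible lattices, which we normalise by
$$c(\Lambda)=\big(\chi'(p)\,p^{k-n/2}\big)^{v(\Lambda)}\,b(\Lambda).\tag{1.2}$$

Give $V\oplus V^*$ the alternating form $y(x')-y'(x)$. The letter $R$ denotes a symmetric map $V^*\to V$. It pairs with quadratic forms by $\operatorname{tr}(r^2R)=r(Rr)$. Put
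$$S(\Omega)=\{R:\ R\Omega^*\subseteq\Omega\},\qquad \psi_R(r)=\psi\big(\operatorname{tr}((Q+r^2)R)\big).$$
By the Iwasawa decomposition, every self-dual lattice in $V\oplus V^*$ is
$$\mathcal L(\Omega,R)=\{(x-Ry,y):\ x\in\Omega,\ y\in\Omega^*\}$$
for a unique $\Omega$ and a unique $R$ modulo $S(\Omega)$. Two self-dual lattices are in *position* $\lambda$, a partition, if their relative invariant factors are $p^{\pm\lambda_1},\dots,p^{\pm\lambda_n}$. Their intersection then has index $p^{|\lambda|}$ in each. Intersecting with $V$ and projecting to $V^*$, we find that the position of $\mathcal L(\Lambda,0)$ and $\mathcal L(\Omega,R)$ satisfies
$$p^{|\lambda|}=[M+RM^*:\Lambda\cap\Omega],\qquad M=\Lambda+\Omega.\tag{1.3}$$

The double coset operator $T_\lambda$ is defined as usual. Let $\gamma$ run over representatives of the cosets $\Gamma_0^{(n)}(N)\gamma$ in the double coset of $\operatorname{diag}(p^\lambda,p^{-\lambda})$. Sum $\overline{\chi'}(\det D_\gamma)F|\gamma$, where $D_\gamma$ is the lower right block, and average over the integral Heisenberg group.

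**Proposition 1.1.** *The operator $T_\lambda$ acts on $b$ by the matrix, indexed by admissible lattices,*
$$A_\lambda(\Lambda,\Omega)=p^{(n/2+1)(v(\Lambda)-v(\Omega))}\sum_R\ \operatorname*{mean}_{r\in C_\Lambda}\ 1_{C_\Omega}(r)\,\psi_R(r).$$
*Here $R$ runs modulo $S(\Omega)$, subject to $\mathcal L(\Lambda,0)$ and $\mathcal L(\Omega,R)$ being in position $\lambda$.*

*Proof.* Take $\Lambda=\mathbb Z^n$. Since $p\nmid N$, the cosets have representatives $\gamma=\begin{pmatrix}A&AR\\0&{}^tA^{-1}\end{pmatrix}$ over $\mathbb Z[1/p]$ with $\det A>0$. They correspond bijectively to the lattices $\gamma^{-1}\mathbb Z_p^{2n}=\mathcal L(\Omega,R)$ in position $\lambda$, where $\Omega=A^{-1}\Lambda$. We have
$$F|\gamma=(\det A)^{k+1}F(A(\tau+R)\,{}^tA,Az).$$
Its coefficient at $(Q,r)$ is $(\det A)^{k+1}c(\Omega)1_{C_\Omega}(r)\psi_R(r)$. The Heisenberg average takes the mean over $r\in C_\Lambda$. Now use $\det A=p^{v(\Lambda)-v(\Omega)}$ and (1.2). $\square$

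A superscript $0$ on a matrix means that it is formed with $Q=0$. In that case all lattices are admissible and everything is $GL(V)$-invariant. So if $H$ is a polynomial in the $A_\lambda$, then $H^0\in\mathcal A^{S_n}$. We call $H^0$ the *Satake transform* of $H$.

**Proposition 1.2.** *For $1\le j\le n$ put $H_j=\sum_{\ell=0}^j\beta(n-\ell,j-\ell)A_{(1^\ell)}$.*

(a) *The entry $H_j(\Lambda,\Omega)$ vanishes unless $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$ and $\Omega=p\Lambda_0\oplus\Lambda_1\oplus p^{-1}\Lambda_2$, with ranks $n_i$ such that $m=j-n_0-n_2\ge0$. In that case*
$$H_j(\Lambda,\Omega)=p^{n(n_0+n_2)/2-n_0n_2+m(m-1)/2}\,I_m .$$
*Here $I_m$ is the number of $m$-dimensional subspaces of $(\Lambda_1\oplus\mathbb Z_p)\otimes\mathbb F_p$ on which $Q(x)+(r_0(x)+u)^2$ vanishes, for any fixed $r_0\in C_\Lambda$.*

(b) *The $H_j^0$ are algebraically independent generators of $\mathcal A^{\mathcal W}$.*

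*Proof.* (a) The position is of the form $(1^\ell)$ exactly when $p\Lambda\subseteq\Omega\subseteq p^{-1}\Lambda$ and $pR\Omega^*\subseteq\Lambda$. Write $R$ in blocks relative to the $\Lambda_i$. Modulo $S(\Omega)$ we may take $R_{00}$ integral modulo $p^2$, $R_{01}$ integral modulo $p$, $R_{11}=Y/p$ with $Y$ integral modulo $p$, and all blocks $R_{i2}$ zero.

The $p^{n_0(n-n_2+1)}$ choices of $R_{00}$ and $R_{01}$ do not affect $\psi_R$ on $C_\Lambda$. The proportion of $C_\Lambda$ lying in $C_\Omega$ is $p^{-n_2}$. By (1.3), $\ell=n_0+n_2+\operatorname{rank}Y$. So $\beta(n-\ell,j-\ell)$ counts the $m$-dimensional $W\subseteq\Lambda_1/p\Lambda_1$ that contain the image of $Y$.

For fixed $W$ and $r$, the sum over $Y$ is $p^{m(m+1)/2}$ if $Q+r^2$ vanishes on $W$, and is 0 otherwise. Averaging over the $p^m$ restrictions of $r-r_0$ to $W$, and summing over $W$, gives $p^{m(m-1)/2}I_m$. Collecting the powers of $p$ proves (a).

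(b) Let $U_{n_0,n_2}$ be the indicator matrix of the pairs in (a), and put
$$G_q=\sum_{n_0+n_2=q}p^{nq/2-n_0n_2}U_{n_0,n_2}.$$
By (a),
$$H_j^0=\sum_{q+m=j}p^{m(m-1)/2}\beta(n-q,m)\,G_q.$$
Let $E_a$ be the $a$th elementary symmetric function. Then $U_{a,0}=p^{a(n-a)/2}E_a(x)$ and $U_{0,a}=p^{a(n-a)/2}E_a(x^{-1})$. Counting intermediate lattices gives
$$U_{a,0}U_{0,a'}=\sum_s\beta(n-a-a'+2s,s)\,U_{a-s,a'-s}.$$
Hence
$$E_j(x_1,x_1^{-1},\dots,x_n,x_n^{-1})=\sum_{q+2s=j}p^{q^2/2-nq-s(n-q-s)}\beta(n-q,s)\,G_q .$$
For $1\le j\le n$ the left sides freely generate $\mathcal A^{\mathcal W}$. Both systems are triangular in the $G_q$, and $G_0=1$. This proves (b). $\square$

**Remark.** For odd $p$, part (a) is Walling's formula. Her Theorem 3.3 says that $\widetilde T_j(p^2)$ acts on $b$ as $\chi'(p)^jp^{j(k-n)}H_j$. (The character value is printed there as $\chi'(p^{j-n_0-n_2})$. Her computation gives $\chi'(p^{j-n_0+n_2})$, which is what we use; the two agree for real $\chi$.) By the *Hecke algebra* we mean the algebra generated by the $H_j$.

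## §2. Counting square roots

We now construct one matrix that intertwines every $A_\lambda$ with its Satake transform.

**Definition.** For $\Omega\subseteq\Gamma$, let $\Omega^*\Gamma^*$ be the module of quadratic forms spanned by the products $yy'$ with $y\in\Omega^*$ and $y'\in\Gamma^*$. With $\nu=\{\Gamma:\Omega\}$, put
$$\rho(\Gamma,\Omega)=\#\{r\in\tfrac12\Omega^*/\Gamma^*:\ r^2\equiv-Q \bmod \Omega^*\Gamma^*\},$$
$$Z(\Gamma,\Omega)=p^{-\delta(\nu)-|\nu|/2}\rho(\Gamma,\Omega).$$
Put $Z(\Gamma,\Omega)=0$ if $\Omega\not\subseteq\Gamma$. The rows of $Z$ are indexed by all lattices, and its columns by admissible ones.

In suitable coordinates $y_i$ on $\Omega$, the congruence says that $p^{\nu_j}$ divides the coefficient of $y_iy_j$ in $Q+r^2$ for all $i\le j$.

**Lemma 2.1.** *Let $\Omega\subseteq\Gamma$ with $\Omega$ admissible, and let $\nu=\{\Gamma:\Omega\}$.*

(a) *With $R$ running modulo $S(\Omega)$ subject to $R\Omega^*\subseteq\Gamma$,*
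$$Z(\Gamma,\Omega)=p^{-n|\nu|/2}\sum_R\ \operatorname*{mean}_{r\in C_\Omega}\psi_R(r).$$

(b) *If $\Gamma$ is admissible, then $Z(\Gamma,\Omega)=Z^0(\Gamma,\Omega)$.*

(c) *We have*
$$Z^0=\prod_i\frac{1+p^{-1/2}x_i}{1-x_i^2}\prod_{i<j}\frac{1-p^{-1}x_ix_j}{1-x_ix_j}.$$

*Proof.* (a) The $R$ form the character group of $\Omega^*\Omega^*/\Omega^*\Gamma^*$, which has order $p^{\sum j\nu_j}$. Also $C_\Omega/\Gamma^*$ has $p^{|\nu|}$ elements. So the sum is $p^{\sum(j-1)\nu_j}\rho(\Gamma,\Omega)$.

(b) Take $r_0\in C_\Gamma$. Any $r$ counted by $\rho$ lies in $C_\Omega$, so $r=r_0+s$ with $s\in\Omega^*$. Both $Q+r_0^2$ and $2r_0s$ lie in $\Omega^*\Gamma^*$. The condition is therefore $s^2\in\Omega^*\Gamma^*$, which does not involve $Q$.

(c) In coordinates, the last condition says $p^{\nu_i}|s_i^2$ for all $i$; the conditions on the cross terms then follow. So $\rho=p^{\sum\lfloor\nu_i/2\rfloor}$ and
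$$Z^0=\sum_\nu p^{-o(\nu)/2}P_\nu,$$
where $o(\nu)$ is the number of odd parts of the partition $\nu$. By [11, Ch. III, §5, Ex. 2], the sum of the $P_\nu$ with all parts even is
$$\prod_i(1-x_i^2)^{-1}\prod_{i<j}\frac{1-p^{-1}x_ix_j}{1-x_ix_j}.$$
Multiply this by $\sum_mp^{-m/2}E_m(x)$. Each partition arises from exactly one even partition by adding a vertical strip, and the corresponding coefficient in the Pieri rule [11, Ch. III, (3.2)] is 1. $\square$

**Proposition 2.2.** *For every $Q$ and every $\lambda$, we have $ZA_\lambda=A^0_\lambda Z$.*

*Proof.* We first realise $A_\lambda$ by an operator that does not depend on $Q$. Let $\mathcal S$ be the space of locally constant, compactly supported functions on $V^*$. For $w=(x,y)\in V\oplus V^*$ put
$$\omega(w)\varphi(r)=\psi(2r(x)+y(x))\,\varphi(r+y).$$
Then $\omega(w)\omega(w')=\psi(y(x')-y'(x))\,\omega(w+w')$. So $\omega$ restricts to a representation of each self-dual lattice $\mathcal L$. Let $\pi_{\mathcal L}$ be the averaging projection onto the invariants $\mathcal S^{\mathcal L}$. For $\mathcal L=\mathcal L(\Lambda,0)$, the invariants are the functions on $\frac12\Lambda^*/\Lambda^*$.

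Call $\Phi$ a *section* if it assigns to each $\mathcal L$ an element of $\mathcal S^{\mathcal L}$. Define
$$\mathcal T\Phi(\mathcal L)=\sum_{\mathcal L'}\pi_{\mathcal L}\Phi(\mathcal L'),$$
where $\mathcal L'$ runs over the lattices in position $\lambda$ with $\mathcal L$.

Write $u_R$ both for the map $(x,y)\mapsto(x-Ry,y)$ and for multiplication by $\psi(r(Rr))$ on $\mathcal S$. Then $u_R\,\omega(w)\,u_R^{-1}=\omega(u_Rw)$. Hence $\mathcal T$ preserves the space of sections that satisfy
$$\Phi(u_R\mathcal L)=\psi(\operatorname{tr}(QR))\,u_R\Phi(\mathcal L)\qquad\text{for all }R,\ \mathcal L.$$
For such a section, taking $R\in S(\Omega)$ shows that $\Phi(\mathcal L(\Omega,0))$ is supported on $C_\Omega$. So these sections are exactly
$$\Phi_b(\mathcal L(\Omega,R))=p^{-(n/2+1)v(\Omega)}\,b(\Omega)\,1_{C_\Omega}\,\psi_R,$$
with $b$ a function on admissible lattices. Evaluating at $\mathcal L(\Lambda,0)$ gives $\mathcal T\Phi_b=\Phi_{A_\lambda b}$.

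Next we sum over the fibres of the projection $\operatorname{pr}$ to $V$. Normalise the measure on $V^*$ by $\operatorname{vol}(\Omega^*)=p^{v(\Omega)}$. For finitely supported $b$, put
$$Jb(\Gamma)=p^{nv(\Gamma)/2}\sum_{\operatorname{pr}\mathcal L=\Gamma}\int_{V^*}\Phi_b(\mathcal L).$$
Since $\operatorname{pr}\mathcal L(\Omega,R)=\Omega+R\Omega^*$, the sum is finite. Lemma 2.1(a) says that $Z=\zeta J$, where $\zeta=\sum_{\nu_n\ge0}p^{-n|\nu|/2}U_\nu$.

We claim that there are numbers $s(\Gamma,\Gamma')$ such that, whenever $\operatorname{pr}\mathcal L'=\Gamma'$ and $\varphi\in\mathcal S^{\mathcal L'}$,
$$\sum_{\mathcal L}\int\pi_{\mathcal L}\varphi=s(\Gamma,\Gamma')\int\varphi.\tag{2.1}$$
Here $\mathcal L$ runs over the lattices with $\operatorname{pr}\mathcal L=\Gamma$ that are in position $\lambda$ with $\mathcal L'$.

To see this, put $\widehat\varphi(z)=\int\varphi(r)\psi(2r(z))\,dr$. Let $B:V\to V^*$ be symmetric. Multiplication of $\widehat\varphi$ by $\psi((Bz)(z))$ conjugates $\omega(x,y)$ to $\omega(x,y+Bx)$, and it preserves $\int\varphi=\widehat\varphi(0)$. The maps $(x,y)\mapsto(x,y+Bx)$ preserve each fibre of $\operatorname{pr}$ and act transitively on it. So it suffices to prove (2.1) for $\mathcal L'=\mathcal L(\Gamma',0)$.

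In that case $\widehat\varphi$ ranges over the functions on $\frac12\Gamma'/\Gamma'$. The left side of (2.1) is a linear functional, invariant under all $B$ with $B\Gamma'\subseteq\Gamma'^*$. For $z\in\frac12\Gamma'\setminus\Gamma'$, some such $B$ has $\psi((Bz)(z))\neq1$. So the functional is a multiple of $\widehat\varphi(0)$, which proves the claim.

The group $GL(V)$ acts on $\mathcal S$ compatibly with $\omega$, and it scales both sides of (2.1) alike. So $s$ is $GL(V)$-invariant. It has finite rows and does not depend on $Q$. Summing (2.1) over $\mathcal L'$, with $\varphi=\Phi_b(\mathcal L')$, gives $JA_\lambda=s'J$, where
$$s'(\Gamma,\Gamma')=p^{n(v(\Gamma)-v(\Gamma'))/2}s(\Gamma,\Gamma').$$
Since $s'\in\mathcal A^{S_n}$ commutes with $\zeta$, we get $ZA_\lambda=s'Z$ for every $Q$. Taking $Q=0$ and cancelling the invertible series $Z^0$ shows that $s'=A_\lambda^0$. $\square$

## §3. A formula for the whole Hecke algebra

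One more observation is needed before the main theorem.

**Lemma 3.1.** *Let $G$ be $\mathcal W$ or $S_n$, let $z\in\mathcal A$ be a monomial, and let $m\ge1$. Then $1=\sum_{i\ge m}h_iz^i$ for finitely many $h_i\in\mathcal A^G$.*

*Proof.* The polynomial $\prod_{g\in G}(1-Y/g(z))$ has coefficients in $\mathcal A^G$, has constant term 1, and vanishes at $Y=z$. This gives the case $m=1$. Now take $m$th powers. $\square$

**Theorem 3.2.** *Let $p$ be any prime and $Q$ any quadratic form, and put $K=(Z^0)^{-1}Z$. Let $H$ be any element of the Hecke algebra, or any polynomial in the $A_\lambda$. Let $h=H^0$ be its Satake transform.*

(a) *Each row of $K$ has finitely many nonzero entries. For every function $b$ on admissible lattices, $\widetilde b=Kb$ is an extension of $b$ to all lattices.*

(b) *We have $\widetilde{Hb}=h\,\widetilde b$. No other linear extension map has this property for all $H$.*

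(c) *Let $k_h(\mu)$ be the coefficient of $x^\mu$ in*
$$h(x)\prod_i\frac{1-x_i^2}{1+p^{-1/2}x_i}\prod_{i<j}\frac{(1-x_ix_j)(1-x_j/x_i)}{(1-p^{-1}x_ix_j)(1-p^{-1}x_j/x_i)}.$$
*Then, with $\mu=\{\Lambda:\Gamma\}$ and $\nu=\{\Gamma:\Omega\}$,*
$$H(\Lambda,\Omega)=\sum_{\Gamma\supseteq\Omega}p^{-\delta(\mu)-\delta(\nu)-|\nu|/2}\,k_h(\mu)\,\rho(\Gamma,\Omega),$$
*and the sum is finite. Thus for $p\nmid N$, the $\Lambda$th Fourier coefficient of the image of a form under $H$ is*
$$\sum_\Omega\big(\chi'(p)p^{k-n/2}\big)^{v(\Lambda)-v(\Omega)}H(\Lambda,\Omega)\,c(\Omega).$$

*Proof.* The entry $K(\Lambda,\Omega)$ is a sum over lattices $\Gamma$ with $\Omega\subseteq\Gamma\subseteq\Lambda$. If $\Lambda$ is admissible, so is each such $\Gamma$. By Lemma 2.1(b), the admissible rows of $K$ therefore form the identity matrix. By Proposition 2.2,
$$KH=hK.\tag{3.1}$$
Taking admissible rows, we get $H(\Lambda,\Omega)=\big(h\,(Z^0)^{-1}Z\big)(\Lambda,\Omega)$. With Lemma 2.1(c) and (1.1), this is (c).

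It also shows that the $H_j$ commute and that $H$ is determined by $h$. By Proposition 1.2(b), each $h\in\mathcal A^{\mathcal W}$ is the Satake transform of a unique element $H[h]$ of the Hecke algebra.

Now take any $\Lambda$, and choose $m\ge1$ with $p^m\Lambda$ admissible. The monomial $z=x_1\cdots x_n$ acts by $z\phi(\Lambda)=\phi(p\Lambda)$. Lemma 3.1 and (3.1) give $K=\sum_{i\ge m}z^iKH[h_i]$, and so
$$K(\Lambda,\Omega)=\sum_{i\ge m}H[h_i](p^i\Lambda,\Omega).$$
Hence the row is finite, which proves (a). Now (3.1) can be applied to any $b$, giving the first statement of (b). The same computation applies to any extension map with that property, which proves uniqueness. $\square$

Suppose $b\neq0$ is an eigenfunction of the Hecke algebra. Then $H[h]b=h(\alpha)b$ for some $\alpha\in(\mathbb C^\times)^n$, unique up to $\mathcal W$. The $\alpha_i$ are the *Satake parameters*.

We call $\alpha$ *regular* if the $2n$ numbers $\alpha_i^{\pm1}$ are distinct. Modulo the ideal generated by the $h-h(\alpha)$, each $x_i$ is a root of $\prod_j(Y-\alpha_j)(Y-\alpha_j^{-1})$. So for regular $\alpha$, the quotient of $\mathcal A$ by this ideal is the ring of functions on the orbit $\mathcal W\alpha$. Decomposing $\widetilde b$ under the $S_n$-invariants of this ring gives the following.

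**Corollary 3.3.** *If $\alpha$ is regular, then $\widetilde b=\sum_{\varepsilon\in\{\pm1\}^n}\phi_\varepsilon$, where $\phi_\varepsilon$ is an eigenfunction for $GL_n$ with parameters $\alpha^\varepsilon=(\alpha_i^{\varepsilon_i})_i$. In particular, for admissible $\Lambda$ and every partition $\mu$,*
$$\sum_{\{\Lambda:\Omega\}=\mu}b(\Omega)=p^{\delta(\mu)}\sum_\varepsilon P_\mu(\alpha^\varepsilon;1/p)\,\phi_\varepsilon(\Lambda).$$

## §4. Hyperelliptic curves in the Hecke action

For fixed $n$, the numbers $I_m$ in Walling's formula are given by finitely many polynomials in $p$. Here we show that nothing similar holds for the sum in Theorem 3.2(c).

Let $p$ be odd, $d=2g\ge2$ and $n\ge2d$. Take $c_1,\dots,c_d\in\mathbb Z_p$ such that $0,1,c_1,\dots,c_d$ are distinct modulo $p$. Let $M=M_1\oplus M_2\oplus M_3$ have ranks $d,d,n-2d$ and coordinates $x_i,y_i,z_l$. Put
$$Q=\sum_{i=1}^d\big(c_ix_i^2+(1-c_i)(x_i+y_i)^2\big)+p\sum_lz_l^2,$$
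$$\Lambda=M_1\oplus pM_2\oplus M_3,\qquad\Omega=pM_1\oplus M_2\oplus M_3 .$$
Let $A$ be the sum of the $A_\lambda$ with $|\lambda|=2d+2$ and $\lambda_1=\lambda_2=3$. For $g=1$ this is the single double coset $A_{(3,3,0,\dots,0)}$.

**Theorem 4.1.** *Let $\mathcal C$ be the smooth projective curve of genus $g$ given by*
$$Y^2=X\prod_{i=1}^d(1-c_i)(X-c_i).$$
*Then*
$$A(\Lambda,\Omega)=p^{dn+2(n-2d)}\left(p^{d-1}\big(\#\mathcal C(\mathbb F_p)-p-1\big)-(p^d+p)\frac{p^d-1}{p^2-1}\right).$$

*Proof.* We first find the $R$ that occur in Proposition 1.1. By (1.3), $|\lambda|=2d+2$ means that $(M+RM^*)/M$ has order $p^2$. Write $R$ in blocks relative to the $M_i$. In the obvious bases, the matrix carrying $\mathcal L(\Lambda,0)$ to $\mathcal L(\Omega,R)$ is
$$\gamma=\begin{pmatrix}D&B\\0&D^{-1}\end{pmatrix},\qquad D=\operatorname{diag}(p,p^{-1},1),$$
$$B=-\operatorname{diag}(1,p^{-1},1)\,R\,\operatorname{diag}(p^{-1},1,1).$$
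The condition $\lambda_1=\lambda_2=3$ says that $p^3\gamma$ is integral and has rank at least 2 modulo $p$. Changing $R$ by an element of $S(M)$ does not change $p^3\gamma$ modulo $p$.

If $(M+RM^*)/M$ is cyclic, then $R$ is congruent modulo $S(M)$ to a matrix of rank 1, and the condition fails. Otherwise $R=Y/p$, with $Y$ integral of rank 2 modulo $p$. The only nonzero block of $p^3\gamma$ modulo $p$ is then $-Y_{21}$. It has rank 2 exactly when the image of $Y$, a plane in $\overline M=M/pM$, projects injectively to both $\overline M_1$ and $\overline M_2$.

We have $[S(M):S(\Omega)]=p^{d(n+1)}$, and $C_\Lambda\cap C_\Omega=M^*$ has index $p^d$ in $C_\Lambda$. Each plane of $\overline M_1\oplus\overline M_2$ has $p^{2(n-2d)}$ lifts to $\overline M$, all isometric to it. Hence
$$A(\Lambda,\Omega)=p^{dn+2(n-2d)}\,\Sigma,\qquad\Sigma=\sum_W\mathcal G(W).$$
Here $W$ runs over the planes of $\overline M_1\oplus\overline M_2$ that meet both summands trivially, and $\mathcal G(W)$ is the sum of $\operatorname{mean}_r\psi_{Y/p}(r)$ over the $Y$ with image $W$.

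As in Proposition 1.2, the sum over all $Y$ with image inside an $m$-dimensional space $U$ is $p^{m(m-1)/2}\#\{r\in U^*:r^2=-Q|_U\}$. Apply Möbius inversion, with weights $1,-1,p$ in codimension $0,1,2$. It gives $\mathcal G(W)=-1$ if $W$ is regular, and $\mathcal G(W)=p-1$ if $W$ is degenerate.

Write $[m]=\beta(m,1)$. In a regular space of even dimension $m$, every line lies in $[m-1]$ planes, of which $[m-2]$ are degenerate. So the sum of $\mathcal G$ over the planes through a line is $-1$, and its sum over all planes is $-[m]/[2]$. The spaces $\overline M_1$, $\overline M_2$ and $\overline M_1\oplus\overline M_2$ are regular of even dimension. Möbius inversion on $W\cap\overline M_1$ and $W\cap\overline M_2$ therefore gives
$$\Sigma=-\frac{[2d]}{[2]}+2[d]-2p\frac{[d]}{[2]}+pL-[d]^2.\tag{4.1}$$
Here $L$ is the number of pairs of lines, one in each summand, that span a degenerate plane.

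Let $\kappa$ be the Legendre symbol, and put $u=\sum x_i^2$, $w=\sum c_ix_i^2$ and $\Delta=\prod(1-c_i)$. For fixed $x\ne0$, the condition on $y$ is
$$u\sum(1-c_i)y_i^2-\Big(\sum(1-c_i)x_iy_i\Big)^2=0 .$$
This form has determinant $\Delta u^{d-1}w$. When the determinant vanishes, the rank is 1 or $d-1$, so it is odd. In all cases the quadric has $[d-1]+p^{g-1}\kappa((-1)^g\Delta uw)$ projective points.

Let $\mathfrak g$ be the quadratic Gauss sum, so that $\mathfrak g^2=\kappa(-1)p$. Then
$$\sum_{x\in\mathbb F_p^d}\kappa(uw)=\mathfrak g^{-2}\sum_{s,t\ne0}\kappa(st)\prod_i\sum_{x_i}\psi\big((s+tc_i)x_i^2/p\big).$$
Put $s=-Xt$. The terms with $X=c_i$ cancel on summing over $t$, because $d-1$ is odd. The other terms give
$$(p-1)\,\kappa(-1)^gp^{g-1}\sum_X\kappa\Big(X\prod(X-c_i)\Big).$$
Therefore
$$L=[d][d-1]+p^{d-2}\big(\#\mathcal C(\mathbb F_p)-p-1\big).$$
Substituting this in (4.1) proves the theorem. $\square$

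Now take the $c_i$ to be distinct rational numbers in $(0,1)$, and scale $Q$ by a fixed square to clear denominators. Then $\Lambda$ and $\Omega$ come from positive definite integral lattices whose Gram matrices are polynomial in $p$. The theorem applies for all large $p$.

**Corollary 4.2.** *For these lattices there is no finite set of rational functions such that, for each large $p$, $A(\Lambda,\Omega)$ is the value at $p$ of one of them. In particular, for $n\ge4$ the action of $T_{(3,3,0,\dots,0)}$ is not given by polynomials in $p$ and finitely many Legendre symbols.*

*Proof.* Otherwise the same would hold for the integer $a_p=p+1-\#\mathcal C(\mathbb F_p)$. Since $|a_p|\le2g\sqrt p$, each function used infinitely often would have a finite limit at infinity. So $a_p$ would take only finitely many values. By Chebotarev's theorem and continuity, the trace of the Galois action on the $\ell$-adic $H^1$ of $\mathcal C$ would then take only finitely many values. But the traces of the powers of a Frobenius element are unbounded. $\square$

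## §5. Solving the Hecke relations on genera

In this section $p$ is odd, $\chi(-1)=1$, and all quadratic forms are nondegenerate.

The *genus average* of $c$ at a positive definite lattice $\Lambda$ is the mean of $c(\Lambda')$ over the classes in the genus of $\Lambda$, with weights $1/\#O(\Lambda')$. It equals the mean of $c(g\Lambda)$ as $g$ runs over the finite adelic orthogonal group modulo the rational one. Our matrices are invariant under isometries, so averaging commutes with them. After the normalisation (1.2), the genus averages of an eigenform therefore solve
$$H[h]\,b=h(\alpha)\,b\qquad(h\in\mathcal A^{\mathcal W}).\tag{5.1}$$
Here $b$ is a *class function*, that is, a function on isometry classes of $\mathbb Z_p$-lattices. We let $V$ vary, and solve (5.1) for all class functions on integral lattices.

Let $\mathcal D=(\mathbb Q_p^\times/\mathbb Z_p^{\times2})^n$. For $t\in\mathcal D$ put $a_i=\operatorname{ord}_pt_i$, and let $\langle t\rangle$ be the lattice with form $\sum t_iy_i^2$. Call $t$ *ordered* if $a_1\le\dots\le a_n$. Every lattice is isometric to $\langle t\rangle$ for some ordered $t$. Define commuting operators on functions on $\mathcal D$ by
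$$X_i\phi(t)=p^{i-(n+1)/2}\,\phi(t_1,\dots,p^2t_i,\dots,t_n).$$

We use the following fact. It follows from the Gram–Schmidt process, pivoting at the least $a_i$.

$(*)$ *A symmetric matrix defines a lattice isometric to $\langle t\rangle$ if, for all $i,j$, its $(i,j)$ entry differs from that of $\operatorname{diag}(t)$ by an element of order greater than $(a_i+a_j)/2$.*

**Lemma 5.1.** *There is a linear map $\phi\mapsto\phi^\flat$, from class functions on all lattices to functions on $\mathcal D$, such that $\phi^\flat(t)=\phi(\langle t\rangle)$ for ordered $t$, and $(g\phi)^\flat=g(X)\phi^\flat$ for $g\in\mathcal A^{S_n}$.*

*Proof.* Fix an ordered $t$ and an orthogonal basis with $Q(e_i)=t_i$. For $\mu\in\mathbb Z^n$, let $\Lambda_\mu$ be spanned by the $p^{\mu_i}e_i$. Let $\mathcal N$ be the lower unitriangular group. Let $\mathcal I\subset GL_n(\mathbb Z_p)$ be the group of matrices that are upper triangular modulo $p$. The $\Lambda_\mu$ represent both the $\mathcal N$-orbits and the $\mathcal I$-orbits on lattices.

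Let $\theta$ send each lattice in $\mathcal N\Lambda_\mu$ to $p^{\delta(\mu)}x^\mu$. By the definition of the Satake isomorphism, $\theta$ is $\mathcal A^{S_n}$-linear on finite formal sums of lattices.

We claim that $\theta$ maps the $\mathcal I$-invariant sums bijectively onto $\mathcal A$. A lattice in $\mathcal I\Lambda_\mu$ is $\mathcal N$-equivalent to $\gamma\Lambda_\mu$, with $\gamma\in GL_n(\mathbb Z_p)$ upper triangular. Suppose it lies in $\mathcal N\Lambda_\nu$. Compare the intersection of $\gamma\Lambda_\mu$ with the span of $e_i,\dots,e_n$ to its projection on that span. This gives $\sum_{j\ge i}\nu_j\ge\sum_{j\ge i}\mu_j$ for all $i$. Also $\min\mu\le\nu_j\le\max\mu$, and $\nu=\mu$ occurs. So on each cube $[-m,m]^n$ of indices, $\theta$ is triangular with nonzero diagonal. This proves the claim.

Define
$$\phi^\flat(p^{2\mu}t)=\phi\big(\theta^{-1}(p^{\delta(\mu)}x^\mu)\big).$$
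This has the required equivariance on the coset $p^{2\mathbb Z^n}t$. If $\mu$ is nondecreasing, then $\mathcal I\Lambda_\mu=(\mathcal I\cap\mathcal N)\Lambda_\mu$. By $(*)$, all lattices in this orbit are isometric to $\langle p^{2\mu}t\rangle$. So $\phi^\flat(p^{2\mu}t)=\phi(\langle p^{2\mu}t\rangle)$ for these $\mu$.

Finally, take two ordered base points in the same coset. The two definitions agree where all the gaps $a_{i+1}-a_i$ are large. By Lemma 3.1 with $z=x_2x_3^2\cdots x_n^{n-1}$, they agree everywhere. $\square$

For a class function $b$ on integral lattices, put $\widehat b=(\widetilde b)^\flat$. By Theorem 3.2,
$$\widehat{H[h]b}=h(X)\,\widehat b.$$
So every Hecke operator has become a difference operator with constant coefficients. We next find the boundary conditions.

Let $s_0\in\mathcal W$ invert the first coordinate, and for $1\le i<n$ let $s_i$ exchange coordinates $i$ and $i+1$. When $a_1\in\{0,1\}$, put $\epsilon(t)=p^{-1/2}\left(\frac{-t_1}p\right)$; this is 0 if $a_1=1$. For a fixed $i\ge1$ and a nonsquare unit $u$, put
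$$\phi_\pm(t)=\tfrac12\big(\phi(t)\pm\phi(\dots,ut_i,ut_{i+1},\dots)\big),$$
$$\Pi\phi(t)=p^{i-(n+1)/2}\phi(\dots,pt_i,pt_{i+1},\dots).$$
Then $\Pi^2=X_iX_{i+1}/p$. When $a_i=a_{i+1}$, put $\eta=\left(\frac{-t_i/t_{i+1}}p\right)$.

**Proposition 5.2.** *Let $\phi=g(X)\widehat b$, where $g\in\mathcal A$ is fixed by $s_i$. If $i=0$, then*
$$X_1^{-1}\phi=\epsilon\,\phi\qquad\text{where }a_1\in\{0,1\}.\tag{5.2}$$
*If $i\ge1$, then*
$$\phi(s_it)=\phi(t)\qquad\text{where }a_{i+1}=a_i+1,\tag{5.3}$$
$$\phi_-=0,\qquad\Big(X_i+\frac\eta pX_{i+1}-(1+\eta)\Pi\Big)\phi_+=0\qquad\text{where }a_{i+1}=a_i.\tag{5.4}$$

*Proof.* Each relation is preserved by the $X_l^{\pm1}$ in the coordinates it does not involve. These variables, together with $\mathcal A^{\mathcal W}$ for $i=0$ or $\mathcal A^{S_n}$ for $i\ge1$, generate the invariants of $s_i$. So it suffices to prove (5.2) for all $\widehat b$, and (5.3), (5.4) for all $\varphi^\flat$ with $\varphi$ a class function.

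Apply Lemma 3.1 with $z=x^\mu$. For $i=0$ take $\mu$ strictly increasing with $\mu_1=0$. For $i\ge1$ take $\mu$ strictly increasing except that $\mu_i=\mu_{i+1}$. This reduces us to the case where all gaps $a_{l+1}-a_l$ with $l\ne i$ are large.

For $i=0$, compare $H_1b$ with $H_1^0\widetilde b$ at $\langle t\rangle$; they are equal by Theorem 3.2. By Proposition 1.2, the diagonal entry of $H_1$ exceeds that of $H_1^0$ by $p^{n-1}\left(\frac{-t_1}p\right)$. The only other difference comes from the $p^{n-1}$ non-integral overlattices of index $p$, each of which has weight $p^{n/2}$ in $H_1^0$. By $(*)$, they are all isometric to $\langle t_1/p^2,t_2,\dots,t_n\rangle$. This gives (5.2).

For $i\ge1$, use
$$(U_{(1,0,\dots,0)}\varphi)(\langle t\rangle)=\sum_jp^{j-1}\varphi^\flat(\dots,p^2t_j,\dots).$$
A sublattice of index $p$ is the kernel of a linear form modulo $p$. There are $p^{j-1}$ of them for which the last nonzero coefficient is the $j$th. If $j=1$ or $a_{j-1}<a_j$, then $(*)$ shows that these are isometric to $\langle\dots,p^2t_j,\dots\rangle$. So the terms with $j\ne i,i+1$ cancel. By $(*)$ again, and suppressing the other coordinates, we are left with
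$$\varphi^\flat(p^2t_i,t_{i+1})+p\,\varphi^\flat(t_i,p^2t_{i+1})=\sum_M\varphi(M),$$
where $M$ runs over the $p+1$ sublattices of index $p$ in $\langle t_i,t_{i+1}\rangle$.

If $a_{i+1}=a_i+1$, this says $\varphi^\flat(p^2t_i,t_{i+1})=\varphi^\flat(t_{i+1},p^2t_i)$, which is (5.3).

If $a_{i+1}=a_i$, then $\langle t_i,t_{i+1}\rangle\simeq\langle ut_i,ut_{i+1}\rangle$, so $\varphi^\flat_-(t)=0$. The $1+\eta$ isotropic lines give $M\simeq\langle pt_i,pt_{i+1}\rangle$. Half of the other $p-\eta$ lines give $\langle t_i,p^2t_{i+1}\rangle$, and half give $\langle ut_i,up^2t_{i+1}\rangle$. Hence
$$(X_i+X_{i+1})\varphi^\flat=(1+\eta)\Pi\varphi^\flat+(1-\eta/p)X_{i+1}\varphi^\flat_+ .$$
Taking the $+$ parts gives (5.4). $\square$

Next we count the solutions. For ordered $t$, let $d_i$ be the Legendre symbol of the unit part of $t_1\cdots t_i$. By the theory of Jordan splittings, the class of $\langle t\rangle$ is described exactly by $a$, by $d_n$, and by the $d_i$ with $a_i<a_{i+1}$.

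**Definition.** An integral class is *basic* if $a_1\le1$ and, for each $i<n$, either $a_{i+1}-a_i\le1$, or $a_{i+1}-a_i=2$ and $d_i=1$.

There are $4^n$ basic classes, and each has $|a|\le n^2$.

**Proposition 5.3.** *Let the Hecke algebra act on formal sums of integral classes by $[\Lambda]\mapsto\sum_\Omega H(\Lambda,\Omega)[\Omega]$. This module is free, and the basic classes form a basis.*

*Proof.* Redefine $d_i=-1$ when $a_i=a_{i+1}$. Order the classes $(a;d)$ lexicographically by
$$(a_1+\dots+a_n,\ a_2+\dots+a_n,\ \dots,\ a_n,\ -d_1,\dots,-d_n).$$
Let $\omega_j=(0^{n-j},1^j)$. We claim that the leading term of $H_j(a;d)$ is a positive multiple of $(a+2\omega_j;d)$.

The terms of largest discriminant come from the $\Omega$ of index $p^j$ with $p\Lambda\subseteq\Omega\subseteq\Lambda$. Their invariants satisfy $a_l\le a'_l\le a_l+2$, so $a'$ is at most $a+2\omega_j$.

Suppose equality holds, and put $i=n-j$. The first $i$ vectors of an ordered orthogonal basis of $\Omega$ have norms of orders $a_1,\dots,a_i$. So they split off from $\Lambda$ one at a time. Thus $\Lambda=\Lambda'\perp\Lambda''$ and, comparing indices, $\Omega=\Lambda'\perp p\Lambda''$. Conversely, each ordered orthogonal basis of $\Lambda$ gives such an $\Omega$.

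The signs that are invariants of $\Lambda$ are unchanged in $\Omega$. If $i\ge1$ and $a_i=a_{i+1}$, there is one new invariant $d_i$. Both of its values occur, and $d_i=-1$ is the leading one. This proves the claim.

Translation by $2\omega_j$ preserves the order. Every class is uniquely $(a+2\sum m_j\omega_j;d)$ with $(a;d)$ basic and $m_j\ge0$. Each class has finitely many predecessors. So the elements $\prod H_j^{m_j}(a;d)$, with $(a;d)$ basic, form a basis over $\mathbb C$. $\square$

For $y\in(\mathbb C^\times)^n$, let $\mathcal E_y$ be the $4^n$-dimensional space of functions on $\mathcal D$ with $X_i\xi=y_i\xi$ for all $i$. Equivalently,
$$\xi(p^{2\mu}t)=p^{\delta(\mu)}y^\mu\,\xi(t).$$
Define $\sigma_i:\mathcal E_y\to\mathcal E_{s_iy}$ by the following values, which determine an element of $\mathcal E_{s_iy}$. For $i=0$ and $a_1\in\{0,1\}$,
$$\sigma_0\xi(t)=-\frac{y_1^{-1}-\epsilon(t)}{y_1-\epsilon(t)}\,\xi(t).$$
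For $i\ge1$ and $a_{i+1}=a_i+1$,
$$\sigma_i\xi(t)=\frac{(p-1)y_i\,\xi(t)+(y_i-y_{i+1})\,\xi(s_it)}{y_i-py_{i+1}}.$$
For $i\ge1$ and $a_{i+1}=a_i$,
$$\sigma_i\xi=-\xi_--\frac{y_{i+1}(y_i-\Pi)(y_i-\eta\Pi)}{y_i(y_{i+1}-\Pi)(y_{i+1}-\eta\Pi)}\,\xi_+ .$$
Here $\Pi^2$ acts as the scalar $y_iy_{i+1}/p$. So the denominators are invertible if $|y_1|\ge1$ (for $i=0$), or if $|y_i|\le|y_{i+1}|$ (for $i\ge1$).

**Theorem 5.4.** *Let $p$ be odd, and choose $\alpha$ in its $\mathcal W$-orbit so that $1\le|\alpha_1|\le\dots\le|\alpha_n|$.*

(a) *There are $P_{\Lambda,B}\in\mathcal A^{\mathcal W}$, independent of $\alpha$, such that the class functions solving (5.1) are exactly*
$$b(\Lambda)=\sum_{B\text{ basic}}P_{\Lambda,B}(\alpha)\,b(B),$$
*with the $b(B)$ arbitrary.*

(b) *Suppose $\alpha$ is regular. For a reduced word $w=s_{i_l}\cdots s_{i_1}$, the map $\sigma_w=\sigma_{i_l}\cdots\sigma_{i_1}:\mathcal E_\alpha\to\mathcal E_{w\alpha}$ is defined and depends only on $w$. The formula*
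$$b(\langle t\rangle)=\sum_{w\in\mathcal W}(\sigma_w\xi)(t)\qquad(0\le a_1\le\dots\le a_n)$$
*gives a bijection from the $\xi\in\mathcal E_\alpha$ to the class functions solving (5.1).*

*In particular, these formulas give the normalised genus averages of any eigenform with Satake parameters $\alpha$ at $p$.*

*Proof.* Part (a) restates Proposition 5.3.

For (b), let $b$ be a solution. Since $\alpha$ is regular, $\widehat b=\sum_{y\in\mathcal W\alpha}\xi_y$ with $\xi_y\in\mathcal E_y$. The invariants of $s_i$ separate its orbits. So $\xi+\xi'$ satisfies the relations of Proposition 5.2 for the index $i$, where $\xi=\xi_y$ and $\xi'=\xi_{s_iy}$.

Relation (5.2) reads
$$(y_1^{-1}-\epsilon)\xi+(y_1-\epsilon)\xi'=0.$$
Relation (5.3), used at $t$ and at $(\dots,t_{i+1},p^2t_i,\dots)$, reads
$$\xi(t)+\xi'(t)=\xi(s_it)+\xi'(s_it),$$
$$py_i\,\xi(t)+py_{i+1}\,\xi'(t)=y_{i+1}\,\xi(s_it)+y_i\,\xi'(s_it).$$
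Relation (5.4) reads $\xi'_-=-\xi_-$ and
$$y_i^{-1}(y_i-\Pi)(y_i-\eta\Pi)\,\xi_++y_{i+1}^{-1}(y_{i+1}-\Pi)(y_{i+1}-\eta\Pi)\,\xi'_+=0 .$$
Solving these gives $\xi'=\sigma_i\xi$ whenever $\sigma_i$ is defined.

The vector $(\log|\alpha_i|)$ lies in the closed fundamental chamber of $\mathcal W$. So if $s_iw$ is longer than $w$, then $y=w\alpha$ satisfies $|y_1|\ge1$ for $i=0$, and $|y_i|\le|y_{i+1}|$ for $i\ge1$. Hence every step along a reduced word is defined, and $\xi_{w\alpha}=\sigma_w\xi_\alpha$. This proves the formula, with $\xi=\xi_\alpha$.

It follows that $b\mapsto\xi_\alpha$ is injective. By (a), it is a map between spaces of dimension $4^n$, so it is bijective. Since $\sigma_w\xi_\alpha=\xi_{w\alpha}$ for every reduced word, $\sigma_w$ depends only on $w$. $\square$

**Remarks.** (1) The $P_{\Lambda,B}$ are Laurent polynomials, so part (b) determines them at irregular $\alpha$ as well.

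(2) For $n=1$ and $\operatorname{ord}_pt\in\{0,1\}$, part (b) is Shimura's formula
$$b(\langle p^{2m}t\rangle)=\frac{(\alpha-\epsilon)\alpha^m-(\alpha^{-1}-\epsilon)\alpha^{-m}}{\alpha-\alpha^{-1}}\;b(\langle t\rangle).$$

(3) Some averaging is unavoidable in Proposition 5.3. Suppose finitely many individual lattices in $V$ generated all the integral ones over the Hecke algebra. An open subgroup of $O(V)$ fixes these generators and commutes with the Hecke algebra. It would then fix every lattice, and so consist of scalars. This is impossible for $n\ge2$.

## References

[1] A. N. Andrianov, *Quadratic Forms and Hecke Operators*, Grundlehren Math. Wiss. 286, Springer, 1987.

[2] R. Bezrukavnikov, D. Kazhdan, *Geometry of second adjointness for $p$-adic groups*, Represent. Theory 19 (2015).

[3] W. Casselman, J. Shalika, *The unramified principal series of $p$-adic groups II: the Whittaker function*, Compositio Math. 41 (1980).

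[4] M. Corato-Zanarella, *Spherical functions of symmetric forms and a conjecture of Hironaka*, arXiv:2311.00147.

[5] M. Corato-Zanarella, *Spherical functions on symmetric spaces of Friedberg–Jacquet type*, arXiv:2311.00148.

[6] J. L. Hafner, L. H. Walling, *Explicit action of Hecke operators on Siegel modular forms*, J. Number Theory 93 (2002).

[7] T. C. Hales, *Hyperelliptic curves and harmonic analysis*, Contemp. Math. 177 (1994).

[8] Y. Hironaka, *Spherical functions on $p$-adic homogeneous spaces*, arXiv:0904.0102.

[9] T. Ibukiyama, *Jacobi forms and Siegel modular forms of half-integral weight for higher levels*, arXiv:2612.12614.

[10] D. Kazhdan, G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988).

[11] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[12] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).

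[13] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[14] T. Sugano, *On holomorphic cusp forms on quaternion unitary groups of degree 2*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985).

[15] L. H. Walling, *A formula for the action of Hecke operators on half-integral weight Siegel modular forms and applications*, arXiv:1110.6351.

[16] D. Zagier, *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*, Lecture Notes in Math. 627, Springer, 1977.

[17] V. G. Zhuravlev, *Euler expansions of theta transforms of Siegel modular forms of half-integral weight and their analytic properties*, Math. USSR-Sb. 51 (1985), 169–190.
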